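# Exact position response of a two-species cold atomic cloud for an arbitrary inter-species interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second atomic species can change the way a trapped cloud returns to rest after a push. The existing theory of this position response function (PRF) assumes a bilinear coupling and gives its time dependence to lowest order. Here we treat any translation-invariant interaction, at any strength and atom number. We find that the interaction enters the PRF through a single scalar kernel. For classical motion at a common temperature we characterise the possible kernels: every interaction is equivalent to a limit of networks of springs. This gives sharp limits on the shifts of frequency and damping. For baths at different temperatures we derive a bound that holds at any driving amplitude. With the published parameters of a recent $^{39}$K–$^{23}$Na experiment, the effective frequency can rise by at most 9.2% at a common temperature, well below the reported shift of about 30%. We propose two tests that do not require equal temperatures.

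## I. Introduction

The centroid of a cold atomic cloud is easy to displace and to image, which makes it a useful probe of interactions. For one species in a harmonic trap, its motion is independent of the inter-atomic forces [1,2]. For two species in different traps this is no longer so, and the resulting shifts have been studied by kinetic and sum-rule methods [3,4]. Misra *et al.* [5] measured the PRF of $^{39}$K in a magneto-optical trap (MOT) and found that an overlapping $^{23}$Na cloud raises its oscillation frequency by about 30%. They described the clouds by quantum Langevin equations with a bilinear coupling $l_2$, and obtained an analytic PRF to first order in $l_2^2$. Inter-atomic forces, however, are strongly nonlinear. It is therefore natural to ask what they can do to the PRF in general.

Known constraints answer only part of this question. Centre-of-mass bounds for arbitrary interactions exist for ground-state fluctuations [6]. Fluctuation-response inequalities [7,8] hold in and out of equilibrium, but need the fluctuations as an input. In equilibrium, the inequality of Ref. [7] and the fluctuation-dissipation theorem imply that the coupling between the clouds cannot supply energy. We show that this condition admits responses that no interaction produces.

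In this paper we determine the set of possible responses, prove that harmonic interactions fill it, and apply it to the experiment. We use Mori's projection [9] and the velocity-reversal symmetry with which Hérau, Hitrik and Sjöstrand [10] proved that the small eigenvalues of the Kramers operator are real. The strategy of bounding a response by a positive integral representation is familiar from composite media [11]. Our two-temperature bound adapts the Curzon–Ahlborn argument [12]. Related power bounds are known for Langevin engines [13], including a square-root law for harmonic engines at low friction [14].

## II. The position response function for an arbitrary interaction

### A. The physical system

Species $a=1,2$ has $N_a$ atoms of mass $m_a$, trap frequency $\omega_a$ along $x$, and damping rate $\gamma_a>0$. Its optical molasses is an Ohmic bath at temperature $T_a$. A total force $h_a(t)$ along $x$ is shared equally among its atoms:

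$$m_a\ddot{\mathbf r}_{aj}=-2m_a\gamma_a\dot{\mathbf r}_{aj}-\nabla_{aj}U+\Big(\frac{h_a}{N_a}-m_a\omega_a^2x_{aj}\Big)\mathbf e_x+\boldsymbol\xi_{aj}.\tag{1}$$

The noise components are independent and white, with strength $4m_a\gamma_ak_BT_a$.

The potential $U$ contains all intra-species and inter-species interactions, including many-body terms. It also contains the transverse confinement and any offset between the trap centres, so partial overlap is covered. Our one structural assumption is that **$U$ is unchanged when all atoms are translated together along $x$**.

We take $U$ to be smooth with polynomially bounded derivatives, and the total potential to grow at least quadratically. A singular core may be cut off at any height, since none of our bounds depends on $U$.

We write

$$M_a=N_am_a,\quad k_a=M_a\omega_a^2,\quad k_r=\frac{k_1k_2}{k_1+k_2},\quad \mu=\frac{M_2}{M_1},\quad \gamma=\min(\gamma_1,\gamma_2).$$

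The centroids are $X_a=N_a^{-1}\sum_jx_{aj}$, and $x_a(t)$ are their mean displacements from the steady state. The PRF $R(t)$ is the linear response of $x_1$ to a unit impulse in $h_1$. Its Laplace transform is $\tilde R(s)$.

### B. Theoretical framework

**Reduction to one kernel.** Let $F$ be the change in the mean force exerted on cloud 1 by cloud 2. Summing Eq. (1) over each species gives

$$D_1x_1=h_1+F,\qquad D_2x_2=h_2-F,\qquad D_a(s)=M_a(s^2+2\gamma_as+\omega_a^2).\tag{2}$$

Thus, at any amplitude,

$$D_1x_1+D_2x_2=h_1+h_2.\tag{3}$$

Define the linear response matrix by $x=\chi h$. Equation (3) says that $(D_1,D_2)\chi=(1,1)$. Next, the forces $h_a=D_a\zeta$ translate every solution of Eq. (1) rigidly by $\zeta(t)$, so $\chi(D_1,D_2)^T=(1,1)^T$. Hence $\chi^{-1}-\mathrm{diag}(D_1,D_2)$ annihilates $(1,1)$ on both sides. With $e=(1,-1)^T$, there is a scalar function $K(s)$ such that

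$$\chi^{-1}=\mathrm{diag}(D_1,D_2)+K(s)\,ee^T.\tag{4}$$

Equivalently, $F=-K(x_1-x_2)$. The exact PRF is

$$\tilde R(s)=\frac1{D_1+\Delta},\qquad \Delta=\frac{KD_2}{K+D_2}.\tag{5}$$

This argument holds for any $T_1,T_2$ at which a steady state and its linear response exist. It applies equally to the quantum Langevin equation [15], and to non-Ohmic baths if $\gamma_a$ is replaced by $\gamma_a(s)$.

The model of Ref. [5] is the constant kernel $K=N_1N_2l_2$, with its trap parameters given by $N_aW_a^2=k_a+K$. Equation (5) then sums its perturbation series.

**The possible kernels.** Our main result is the following. Let $T_1=T_2=T$ in the classical equation (1), and set $z=s^2+2\gamma s$. *For every $U$ there are a constant $K_0$ and a finite positive measure $\nu$ on $(0,\infty)$ such that*

$$\boxed{K(s)=K_0+\int\frac{z}{z+\lambda}\,\nu(d\lambda),\qquad K_0>-k_r.}\tag{6}$$

*Conversely, for any $K_0>-k_r$ and any $\nu$ supported on $n$ points, this kernel is produced exactly by a quadratic $U$, provided the less damped species has more than $n$ atoms. Every kernel of the form (6) is a limit of these as the atom number grows at fixed $M_a$.*

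The proofs are in Appendices A–C. The two limiting values of the kernel are static equilibrium averages:

$$K_0=\frac{k_BT}{\mathrm{Var}(X_1-X_2)}-k_r,\qquad K(\infty)=\Big\langle\Big(\sum_j\partial_{x_{1j}}\Big)^2U\Big\rangle.\tag{7}$$

For quadratic $U$ the mean motion involves neither temperature nor $\hbar$. In that case Eq. (6) and its consequences also hold for quantum motion and unequal temperatures.

**The PRF in the time domain.** It follows from Eq. (6) that, for some probability measure $\sigma$ on $(0,\infty)$,

$$R(t)=\frac{e^{-\gamma t}}{M_1}\int\frac{\sinh\big(t\sqrt{\gamma^2-\lambda}\big)}{\sqrt{\gamma^2-\lambda}}\,\sigma(d\lambda).\tag{8}$$

However anharmonic the forces are, the PRF is a *positive* mixture of single-oscillator PRFs with the same friction. The components with $\lambda>\gamma^2$ are underdamped, and those with $\lambda<\gamma^2$ are overdamped.

When $\gamma_1=\gamma_2$ and $\omega_1\ne\omega_2$, the restrictions on $\sigma$ reduce to two conditions:

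$$\int y\,d\sigma=0,\qquad\int y^2\,d\sigma\le\mu,\qquad y(\lambda)=\frac{\lambda-\omega_1^2}{\lambda-\omega_2^2}.\tag{9}$$

Every interaction obeys them. Every finitely supported $\sigma$ that obeys them occurs, given enough atoms. Equations (8) and (9) are proved in Appendix D.

**Limits on frequency and damping.** At $s=i\omega$ with $\omega>0$, each $z/(z+\lambda)$ has argument between $0$ and $\arg z$. Therefore

$$0\le\arg\,[K(i\omega)+k_r]\le\pi-\arctan(2\gamma/\omega).\tag{10}$$

This sector is exactly the closure of the attainable set. Indeed, a point mass $c\lambda$ at $\lambda\to\infty$ gives $K\to K_0+cz$ for any $c\ge0$. Positivity of dissipation gives only the larger region $\mathrm{Im}\,K\ge0$.

For real $s>0$ we have $K(s)\ge K_0$, $D_2(s)\ge k_2$ and $K_0+k_2>0$. In this region $\Delta$ is nondecreasing in both $K$ and $D_2$. Thus $\Delta(s)\ge\Delta(0)$, or

$$\frac1{\tilde R(s)}-\frac1{\tilde R(0)}\ge M_1(s^2+2\gamma_1s).\tag{11}$$

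In particular, *the second species cannot reduce the low-frequency friction coefficient.*

Experiments report normalised curves, so we define an effective frequency that does not depend on the normalisation:

$$\Omega^2(s)=\frac{(s^2+2\gamma_1s)\,\tilde R(s)}{\tilde R(0)-\tilde R(s)}.$$

For the isolated cloud, $\Omega(s)=\omega_1$ at every $s$. Equation (11) gives $M_1\Omega^2(s)\le k_1+\Delta(0)$. Since $\Delta(0)=k_2-k_2^2/(K_0+k_2)<k_2$, we obtain

$$\boxed{\Omega^2(s)<\omega_1^2+\mu\,\omega_2^2\quad\text{for every }U\text{ and every }s>0.}\tag{12}$$

The constant cannot be lowered. Identical springs between all unlike pairs give $K\equiv K_0$, and the bound is approached by taking $s\to\infty$ and then $K_0\to\infty$.

**Different temperatures and finite displacements.** If $T_1\ne T_2$, an anharmonic mixture may convert heat into centroid motion. Appendix E shows that the rate of conversion is bounded independently of $U$. For any drive $h_1(t)$, with $h_2=0$,

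$$\sum_a2\gamma_aM_a\int_0^\tau\dot x_a^2\,dt\le\int_0^\tau h_1\dot x_1\,dt+P_*\tau+C_0,\tag{13}$$

where $C_0$ does not depend on $\tau$ or on the drive, and

$$P_*=\frac{\kappa_1\kappa_2}{\kappa_1+\kappa_2}\big(\sqrt{T_1}-\sqrt{T_2}\big)^2,\qquad\kappa_a=6\gamma_aN_ak_B.\tag{14}$$

For quantum motion starting from equilibrium at a common temperature, Eq. (13) holds with $P_*=C_0=0$.

Suppose that a drive $\mathrm{Re}(\hat he^{i\omega t})$ of any strength produces periodic mean motion, with components $\hat x_a$ at frequency $\omega$. Define the measured quantity $\Delta=\hat h/\hat x_1-D_1(i\omega)$. Equation (3) gives $\hat x_2=\Delta\hat x_1/D_2$.

The mean input power is $\tfrac12\omega\,\mathrm{Im}(D_1+\Delta)|\hat x_1|^2$. By Parseval's identity, the left side of Eq. (13) grows at a rate of at least $\tfrac12\omega\sum_a\mathrm{Im}D_a\,|\hat x_a|^2$. Hence

$$\frac{\mathrm{Im}D_2}{|D_2|^2}\,|\Delta|^2-\mathrm{Im}\,\Delta\le\frac{2P_*}{\omega|\hat x_1|^2}.\tag{15}$$

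This confines $\Delta$ to a disc, which shrinks to its equal-temperature size as the amplitude grows.

## III. Results and comparison with experiment

We take potassium as species 1 and use the fully overlapping, underdamped data in Fig. 4(b) of Ref. [5]. We work from the published fit parameters, not from raw data. The rates quoted there in Hz are read as angular rates, in line with the reported oscillation near 90 Hz.

We represent the curve measured with sodium by one damped sinusoid. We set its frequency 30% above the bare value, which is a smaller shift than the fitted 769 s$^{-1}$ implies.

| | Damping rate (s$^{-1}$) | Oscillation frequency (s$^{-1}$) | Undamped frequency (s$^{-1}$) |
|---|---|---|---|
| Potassium alone | $\gamma_1=165$ | 556 | $\omega_1=580$ |
| Sodium | $\gamma_2=160$ | 724 | $\omega_2=742$ |
| Potassium with sodium | $\gamma'=181$ | 723 | $\omega'=745$ |

The reported atom numbers most favourable to a large shift are $N_1=5\times10^7$ and $N_2=10^7$. They give $\mu=0.118$.

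Equation (12) now requires $\Omega<633.5$ s$^{-1}$, a rise of at most 9.2%. The damped sinusoid has $\Omega^2(s)=\omega'^2(s+2\gamma_1)/(s+2\gamma')$, so $\Omega=731$ s$^{-1}$ at $s=500$ s$^{-1}$. Equivalently, its ratio $\tilde R(s)/\tilde R(0)$ is 0.563, whereas the bound is 0.492.

With these parameters, no translation-invariant interaction reproduces the curve at a common temperature. No harmonic one does so at any temperatures. Agreement would require $\omega_2\gtrsim1.3\times10^3$ s$^{-1}$ or $N_2/N_1\gtrsim0.6$. The fit in Ref. [5] is not subject to this restriction, because it refits the potassium frequency independently of the coupling.

Two further tests do not require equal temperatures. For both, we take the damped sinusoid to be the full PRF, so that

$$\Delta/M_1=\omega'^2-\omega_1^2+2(\gamma'-\gamma_1)s.$$

First, Eq. (3) fixes the motion of the sodium cloud. Under a steady push on potassium, sodium must move $\Delta(0)/k_2\approx3.4$ times as far as potassium. Under a drive at $\omega_2$, the ratio of amplitudes must be about 7.9. Imaging the sodium cloud would therefore test momentum balance directly.

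Second, over the reported temperature range of 250 $\mu$K to 1 mK, Eq. (14) gives $P_*\le2.8\times10^{-17}$ W. At $\omega=\omega_2$, the left side of Eq. (15) is $5.5\times10^{-12}$ N/m. The shifted response can therefore persist only for $|\hat x_1|\lesssim0.12$ mm. This threshold is far above the reported 5 $\mu$m resolution and well below the 0.7 mm cloud radius. Observing the same response at a larger amplitude would exclude every model of the form (1) with these trap parameters.

In the overdamped regime, Ref. [5] reports a 10.5% fall in the damping coefficient. Equation (11) forbids this at a common temperature, whatever the sodium parameters. The fitted rate in its Fig. 6(b), however, rises from 182 to 195.5 s$^{-1}$, so we draw no conclusion from those data.

## IV. Conclusion and Outlook

We have obtained the exact form of the two-species PRF for any translation-invariant interaction. For classical motion at a common temperature, we have shown that the possible responses are those of spring networks and their limits. This yields sharp bounds on frequency and damping. A separate bound covers unequal temperatures and finite displacements.

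The analysis does not question the observed frequency shift, but it restricts its cause. The sodium trap frequency in Ref. [5] is a fit parameter and should be measured independently. If it is confirmed, the candidates include heat conversion at small amplitude and effects outside Eq. (1). Examples of the latter are forces that exchange momentum with the light, and a change in the potassium spring constant through trap loss.

We have not established Eq. (6) for anharmonic interactions in the quantum or two-temperature case. Nor have we shown that $P_*$ is optimal. Both questions are relevant to degenerate mixtures and to ion-atom systems.

## Appendix

### A. Microscopic expression for the kernel

Let $H$ be the mechanical energy and $p_{\rm eq}\propto e^{-H/k_BT}$. We use the inner product $(f,g)=\langle\bar fg\rangle_{\rm eq}/k_BT$. Write the phase-space density as $p_{\rm eq}(1+\phi/k_BT)$, and let $V_a=\dot X_a$. The linearised Kramers equation is

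$$(s+L)\phi=\sum_ah_aV_a,\qquad L=A+\Gamma.\tag{A1}$$

Here $A$ is the derivative along the Hamiltonian flow, which is anti-Hermitian, and

$$\Gamma=\sum_{a,j}2\gamma_a\Big(\mathbf v_{aj}\cdot\nabla_{\mathbf v_{aj}}-\frac{k_BT}{m_a}\nabla^2_{\mathbf v_{aj}}\Big)\ge0.$$

We define $L$ by closure from smooth functions of compact support. It is maximal accretive, so $s+L$ is invertible for $\mathrm{Re}\,s>0$. The standard argument [16] is as follows. A function $f$ orthogonal to the range of $1+L$ solves $(1-A+\Gamma)f=0$, and is smooth by hypoellipticity. A cutoff $g_n=g(H/n)$ satisfies $Ag_n=0$ and $|\nabla_vg_n|^2=O(1/n)$. Pairing the equation with $g_n^2f$ gives $\|g_nf\|^2\le O(1/n)\|f\|^2$, so $f=0$. The same cutoff places $X_a$ and $V_a$ in the domains of $L$ and $L^\dagger$.

Subtract the equilibrium means from $X_a$ and from the force $\mathcal F=-\sum_j\partial U/\partial x_{1j}$. Then

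$$AX_a=V_a,\quad M_aAV_a=-k_aX_a+e_a\mathcal F,\quad\Gamma X_a=0,\quad\Gamma V_a=2\gamma_aV_a.\tag{A2}$$

Also $(V_a,V_b)=\delta_{ab}/M_a$, $x_a=(X_a,\phi)$ and $sx_a=(V_a,\phi)$.

Let $C_{ab}=(X_a,X_b)$. Anti-Hermiticity gives $(M_aAV_a,X_b)=-\delta_{ab}$. By Eq. (A2), this reads

$$C^{-1}-\mathrm{diag}(k_1,k_2)=-e\,(\mathcal F,X^T)\,C^{-1}.$$

The left side is symmetric, so $(\mathcal F,X^T)C^{-1}=-K_0e^T$ for some real $K_0$. Thus $C^{-1}=\mathrm{diag}(k_1,k_2)+K_0ee^T$. Positivity of $C$ gives $K_0>-k_r$. Inverting gives $e^TCe=1/(k_r+K_0)$, which is the first part of Eq. (7).

Let $P$ project orthogonally onto the span of $1,X_1,X_2,V_1,V_2$. Put $Q=1-P$, $\mathcal F_\perp=Q\mathcal F$ and $L_\perp=QLQ$. The operator $L_\perp$ is accretive and differs from $L$ by a bounded operator, so it is maximal accretive on the range of $Q$.

We have $P\phi=X^TC^{-1}x+s\sum_aM_ax_aV_a$. Applying $Q$ to Eq. (A1) therefore gives

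$$(s+L_\perp)Q\phi=-s(x_1-x_2)\mathcal F_\perp.$$

Substituting into $F=(\mathcal F,P\phi)+(\mathcal F_\perp,Q\phi)$, we find

$$K(s)=K_0+s\big(\mathcal F_\perp,(s+L_\perp)^{-1}\mathcal F_\perp\big).\tag{A3}$$

As $s\to+\infty$, this tends to $K_0+\|\mathcal F_\perp\|^2=(M_1AV_1,\mathcal F)=-M_1(V_1,A\mathcal F)$. That is the second part of Eq. (7).

As $s\downarrow0$, the operator $s(s+L_\perp)^{-1}$ tends strongly to the projector onto $\ker L_\perp$. An element $\phi$ of this null space has $\mathrm{Re}(\phi,L\phi)=0$, so it is independent of the velocities. Then $L\phi=\sum\mathbf v\cdot\nabla\phi$ lies in the range of $P$, which makes $\phi$ affine in $X_1,X_2$. Since $P\phi=0$, it vanishes. Hence $K(0)=K_0$.

### B. Proof of the representation

Let $J$ reverse all velocities. It commutes with $Q$ and $\Gamma$, and anticommutes with $A$. Split $\phi$ in the domain of $L_\perp$ into its even part $u$ and its odd part $w$. We use two facts:

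$$E:=\mathrm{Re}(\phi,L_\perp\phi)\ge2\gamma\|w\|^2,\qquad\mathrm{Im}(J\phi,L_\perp\phi)=0.\tag{B1}$$

The first holds because $\Gamma$ is diagonal in Hermite polynomials of the velocities, and every odd one has eigenvalue at least $2\gamma$. The second holds because $JL$ is symmetric. Both extend from test functions to the domain by closure.

With $\psi=(s+L_\perp)\phi$, it follows that

$$\mathrm{Re}(\phi,\psi)=\mathrm{Re}\,s\,\|\phi\|^2+E,\qquad\mathrm{Im}(J\phi,\psi)=\mathrm{Im}\,s\,\big(\|u\|^2-\|w\|^2\big).\tag{B2}$$

Since $2\|w\|^2=\|\phi\|^2-(\|u\|^2-\|w\|^2)$, the Cauchy–Schwarz inequality gives

$$(\mathrm{Re}\,s+\gamma)\|\phi\|\le\Big(1+\frac{\gamma}{|\mathrm{Im}\,s|}\Big)\|\psi\|.$$

The resolvent exists for $\mathrm{Re}\,s>0$, and its norm must diverge on approaching the spectrum. This estimate therefore extends it analytically to

$$\mathcal D=\{\mathrm{Re}\,s>-\gamma\}\setminus(-\gamma,0].$$

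The map $z=(s+\gamma)^2-\gamma^2$ takes $\mathcal D$ conformally onto $\mathbb C\setminus(-\infty,0]$. It preserves the sign of the imaginary part.

Now choose $\psi=\mathcal F_\perp$. This function is even, so $(\phi,\psi)=(J\phi,\psi)$. Equation (B2) then gives $(\mathcal F_\perp,\phi)=\bar s\|u\|^2+s\|w\|^2+E$. By Eq. (A3),

$$K(s)-K_0=|s|^2\|u\|^2+z\|w\|^2+s\big(E-2\gamma\|w\|^2\big).\tag{B3}$$

The last bracket is nonnegative by Eq. (B1). As a function of $z$, $K-K_0$ is thus analytic off $(-\infty,0]$, nonnegative for $z>0$, and has nonnegative imaginary part for $\mathrm{Im}\,z>0$.

Any function with these three properties has the form

$$a+bz+\int_{(0,\infty)}\frac{z}{z+\lambda}\,\nu(d\lambda),$$

with $a,b\ge0$ and $\nu\ge0$ (Theorem 6.2 of Ref. [17]). The two limits in Appendix A give $a=b=0$ and total mass $\|\mathcal F_\perp\|^2$ for $\nu$. This proves Eq. (6).

### C. Realisation by springs

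Let $\nu$ have masses $\nu_i$ at $\lambda_i$, for $i=1,\dots,n$. Let $a$ be a species with $\gamma_a=\gamma$. Choose $n$ orthonormal vectors $c^i\in\mathbb R^{N_a}$ orthogonal to $(1,\dots,1)$. Put $\eta_i=\sum_jc^i_jx_{aj}$, $\rho=X_1-X_2$ and $b_i=\sqrt{\nu_i/(m_a\lambda_i)}$. Apart from a harmonic transverse trap, take

$$U=\tfrac12K_0\rho^2+\tfrac12m_a\sum_i\big[\lambda_i(\eta_i-b_i\rho)^2-\omega_a^2\eta_i^2\big].$$

This is a translation-invariant quadratic form. It is therefore a sum of pair springs, whose constants may differ and may have either sign. The total potential is positive definite because $K_0>-k_r$ and $\lambda_i>0$.

The mean values obey $(z+\lambda_i)\eta_i=\lambda_ib_i\rho$. Hence

$$F=-\frac{\partial U}{\partial\rho}=-\Big[K_0+\sum_i\frac{\nu_iz}{z+\lambda_i}\Big]\rho,$$

as required.

Any finite $\nu$ is a weak limit of such measures, and the kernels then converge for $\mathrm{Re}\,s>0$. Since $|\dot R(t)|=|(V_1,e^{-Lt}V_1)|\le1/M_1$, the PRFs also converge uniformly on bounded time intervals.

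### D. The spectral measure of the PRF

Write $D_a=M_a[z+2(\gamma_a-\gamma)s+\omega_a^2]$. By Eqs. (4) and (6), the symmetric matrix $\chi^{-1}$ is positive definite for $z\ge0$. Its imaginary part is positive definite for $\mathrm{Im}\,z>0$.

For every real $c\ne0$, the function $c^T\chi c$ is therefore analytic off $(-\infty,0]$, positive for $z>0$, and has negative imaginary part for $\mathrm{Im}\,z>0$. It is also finite at $z=0$ and vanishes as $z\to+\infty$. Such a function is the Stieltjes transform of a positive measure on $(0,\infty)$ [17]. By polarisation,

$$\chi=\int\frac{\Pi(d\lambda)}{z+\lambda},\qquad\Pi\ge0,\qquad\int\Pi(d\lambda)=\mathrm{diag}(M_1^{-1},M_2^{-1}),$$

where the total mass is read off at $z\to\infty$. Setting $\sigma=M_1\Pi_{11}$ and inverting the Laplace transform gives Eq. (8).

Now let $\gamma_1=\gamma_2$ and $\omega_1\ne\omega_2$. Equation (3) and the uniqueness of the Stieltjes transform give

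$$\big(\lambda-\omega_1^2,\ \mu(\lambda-\omega_2^2)\big)\,\Pi(d\lambda)=0.$$

Thus $\Pi_{11}$ and $\Pi_{12}$ have no mass at $\lambda=\omega_2^2$. Elsewhere, $\Pi_{12}=-(y/\mu)\Pi_{11}$ and $\Pi_{22}=(y/\mu)^2\Pi_{11}$. Integrating these relations gives Eq. (9).

Conversely, suppose that weights $\sigma_i$ at $\lambda_i$ satisfy Eq. (9). Put $\alpha_i=\sqrt{\sigma_i}$ and $\beta_i=-y(\lambda_i)\sqrt{\sigma_i/\mu}$. Add one component with $\lambda_0=\omega_2^2$ and $\alpha_0=0$, choosing $\beta_0$ so that $|\beta|=1$. By Eq. (9) this is possible, and $\alpha,\beta$ are orthonormal.

Given enough atoms, we can therefore choose orthonormal mass-weighted coordinates $q_i$ with $\sqrt{M_1}X_1=\alpha\cdot q$ and $\sqrt{M_2}X_2=\beta\cdot q$. Take the total potential to be $\tfrac12\sum_i\lambda_iq_i^2$, plus a positive quadratic form in the remaining coordinates. Subtracting the traps leaves a translation-invariant $U$ precisely when

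$$(\lambda_i-\omega_1^2)\alpha_i+\sqrt\mu\,(\lambda_i-\omega_2^2)\beta_i=0,$$

and this holds by construction. The $q_i$ are normal modes with common damping, so the PRF has weights $\alpha_i^2=\sigma_i$.

### E. The finite-amplitude inequality

We take the density $p$ to be smooth and to decay fast enough for integration by parts, with finite initial energy and entropy. Define kinetic temperatures $\theta_a(t)$ by

$$3N_ak_B\theta_a=m_a\sum_j\big\langle|\mathbf v_{aj}-\dot x_a\mathbf e_x|^2\big\rangle.$$

For the energy and the entropy $S=-k_B\int p\ln p$, the Kramers equation gives

$$\frac{d\langle H\rangle}{dt}=h_1\dot x_1+\sum_a\big[\kappa_a(T_a-\theta_a)-2\gamma_aM_a\dot x_a^2\big],$$

$$\frac{dS}{dt}=\sum_a\kappa_a\Big(\frac{k_BT_aI_a}{3N_am_a}-1\Big),\qquad I_a=\sum_j\int\frac{|\nabla_{\mathbf v_{aj}}p|^2}{p}.$$

Apply the Cauchy–Schwarz inequality to the identity $\sum_j\int(\mathbf v_{aj}-\dot x_a\mathbf e_x)\cdot\nabla_{\mathbf v_{aj}}p=-3N_a$. This gives $I_a\ge3N_am_a/(k_B\theta_a)$, and so $\dot S\ge\sum_a\kappa_a(T_a/\theta_a-1)$. For any constant $\theta>0$,

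$$\begin{aligned}\frac{d}{dt}\big(\langle H\rangle-\theta S\big)-h_1\dot x_1+\sum_a2\gamma_aM_a\dot x_a^2&\le\sum_a\kappa_a\Big(T_a+\theta-\theta_a-\frac{\theta T_a}{\theta_a}\Big)\\&\le\sum_a\kappa_a\big(\sqrt{T_a}-\sqrt\theta\big)^2.\end{aligned}$$

The choice $\sqrt\theta=\sum_a\kappa_a\sqrt{T_a}/\sum_a\kappa_a$ makes the last sum equal to $P_*$. The quantity $\langle H\rangle-\theta S$ is bounded below by the equilibrium free energy at temperature $\theta$. Integration over time proves Eq. (13).

For the quantum statement, attach to each atom the independent-oscillator bath of Ref. [15]. Each oscillator contributes $p_b^2/2m_b+\tfrac12m_b\Omega_b^2(q_b-x_{aj})^2$ to the Hamiltonian. Start from the Gibbs state of atoms and baths, in which $\langle p_b\rangle=\langle q_b-x_{aj}\rangle=0$. By time $\tau$ the drive has added the energy $\int_0^\tau h_1\dot x_1\,dt$.

Now displace each oscillator unitarily so that these two means vanish again. Solving their linear equations of motion shows that this removes the energy

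$$\tfrac12m_b\Omega_b^2\Big|\int_0^\tau e^{-i\Omega_bt}\langle\dot x_{aj}\rangle\,dt\Big|^2.$$

No unitary operation lowers the energy of a Gibbs state [18], so the total removed cannot exceed the energy added. In the Ohmic limit, $\sum_bm_b\Omega_b^2\cos\Omega_bt\to4m_a\gamma_a\delta(t)$, and the total removed becomes

$$\sum_{a,j}2m_a\gamma_a\int_0^\tau\langle\dot x_{aj}\rangle^2dt\ \ge\ \sum_a2\gamma_aM_a\int_0^\tau\dot x_a^2\,dt.$$

This proves Eq. (13) with $P_*=C_0=0$.
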